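```latex
\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Ho}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Sm}{\mathcal S}
\newcommand{\sym}{\operatorname{sym}^2}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Fluctuations of zeros of Hecke eigenforms]
{On the fluctuations of the zeros of Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic Hecke cusp form of large weight $k$ for the
modular group. On the Generalized Riemann Hypothesis, the number of zeros
of $f$ in a disc differs from its expected value $N$ by $O(N^{1/3})$ on
average over the center, at all scales down to the Planck scale. Smooth
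counts of zeros have error $O(\log k)$, and the transport distance from
the zeros to the hyperbolic measure has exact order $k^{-1/2}$. For almost
all eigenforms these statements are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This note concerns the error term in the equidistribution of zeros of
Hecke eigenforms. Let $\Gamma=PSL_2(\Z)$, $X=\Gamma\backslash\HH$,
$d\mu=dx\,dy/y^2$ and $dV=\frac3\pi d\mu$. To a cusp form $f\ne0$ of weight
$k$ we attach the measure $Z_f$ on $X$ giving mass
$\ord_z(f)/\#\Gamma_z$ to the point $z$. Its total mass is
$\nu(f)=k/12-\ord_\infty(f)$. An \emph{eigenform} will mean a cuspidal
Hecke eigenform; then $\nu(f)=k/12-1$. The weight is always assumed large.

Rudnick \cite{Ru} deduced from the Generalized Riemann Hypothesis (GRH)
that $Z_f/\nu(f)\to V$ for eigenforms as $k\to\infty$. The work of
Holowinsky and Soundararajan \cite{HS} made this unconditional. We
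measure the error in three ways:
\begin{align*}
D_f(z,r)&=\#\{\text{zeros of $f$ in }B(z,r)\}-k\sinh^2(r/2),\\
D_f(\phi)&=\int\phi\,dZ_f-\frac k{12}\int\phi\,dV,\\
W(f)&=\sup_{\phi\ 1\text{-Lipschitz}}
\Big|\frac1{\nu(f)}\int\phi\,dZ_f-\int\phi\,dV\Big|.
\end{align*}
Here $B(z,r)\subset\HH$ is the closed hyperbolic disc, zeros are counted
with multiplicity, and $k\sinh^2(r/2)=\frac k{4\pi}\mu(B(z,r))$ is their
expected number. The quantity $W(f)$ is the transport (Wasserstein)
distance.

Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR} made Rudnick's theorem
effective. Unconditionally they save a small power of $\log k$, and for
most eigenforms of a given weight a small power of $k$. On the Lindel\"of
Hypothesis they obtain
\[
D_f(z,r)\ll rk^{7/8+\epsilon}\quad(r\ge k^{-1/8+\epsilon}),\qquad
D_f(\phi)\ll_\phi k^{3/4+\epsilon}.
\]
They expect equidistribution to persist almost to the Planck scale
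$r=k^{-1/2}$. Two random models show what size of error to look for.

\subsection{Example: independent points}
Choose about $k/12$ points independently with law $V$. A disc expected to
contain $N$ of them has an error of typical size $N^{1/2}$, and smoothing
the count does not reduce this. For $k$ independent points in a square,
the transport distance is of order $\sqrt{\log k/k}$ \cite{AKT}.

\subsection{Example: Gaussian analytic functions}
Zeros of Gaussian random holomorphic sections are more rigid. The
variance of their number in a domain is proportional to the perimeter
\cite{FH,SZ2}, so the error has size $N^{1/4}$. In the plane, the zeros
can be matched with a lattice by moving each a distance comparable to the
mean spacing \cite{ST}.

\subsection{}
We show that the zeros of an eigenform fluctuate less than independent
points do, by a power of $N$ and at every scale.

\begin{thm}\label{thm:discs}
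Assume GRH. For every eigenform $f$ of weight $k$ and every
$k^{-1/2}\le r\le1$,
\[
\int_X|D_f(z,r)|\,dV(z)\ll(kr^2)^{1/3},
\]
with an absolute implied constant.
\end{thm}

In particular, the zeros equidistribute in almost every disc as soon as
$r\sqrt k\to\infty$. When $r\sqrt k\to0$, almost every disc is empty.

\begin{thm}\label{thm:test}
Assume GRH. Let $\Omega\subset X$ be compact, and let $f$ be an eigenform
of weight $k\ge k_0(\Omega)$. Then
\begin{enumerate}
\item[(i)] $W(f)\asymp k^{-1/2}$;
\item[(ii)] $D_f(\phi)\ll\|\Delta\phi\|_\infty\log k$ for all smooth
$\phi$ supported in $\Omega$;
\item[(iii)] $D_f(z,r)\ll_\Omega(kr)^{2/3}$ for all $z\in\Omega$ and
$k^{-1/4}\le r\le1$.
\end{enumerate}
\end{thm}

No configuration of $O(k)$ points has transport distance $o(k^{-1/2})$
from $V$. Even so, (i) by itself gives only $(kr^2)^{1/2}$ in
Theorem~\ref{thm:discs}. The exponent $1/3$ requires cancellation along
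the boundary circle.

By averaging over the form and the weight we can dispense with GRH.

\begin{thm}\label{thm:average}
Let $K$ be large in terms of $\Omega$, let $2K^{-1/2}\le r\le1$ and let
$1\le A\le K^{1/5}$. Unconditionally, for all but a proportion
$O(A^{-1/2})$ of the eigenforms of weight $K/2<k\le K$, the upper bounds
of Theorem~\ref{thm:discs} and Theorem~\ref{thm:test}(i),(ii) hold after
multiplication by $A$.
\end{thm}

These results fall short of the expected truth. The Gaussian model
predicts the exponent $1/4$ in Theorem~\ref{thm:discs}. Part (iii) gives
equidistribution in \emph{every} disc only when $rk^{1/4}\to\infty$. For
an individual eigenform we prove nothing new without GRH.

\subsection{}
The proofs rest on the scarcity of places where $f$ is small. Let $F$ be
the positive multiple of $y^{k/2}|f|$ with $\int F^2dV=1$, and define the
set of \emph{holes of radius $r$} by
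\[
\Ho_r=\{z: F<1/2\text{ throughout }B(z,r)\}.
\]

\begin{thm}\label{thm:holes}
Let $f\neq0$ be any cusp form of weight $k$, and suppose that for some
$A\ge1$,
\begin{equation}\label{eq:holes}
V(\Ho_r)\le\frac A{kr^2}\qquad(0<r\le k^{-1/6}).
\end{equation}
Then $\int_X|D_f(z,r)|\,dV\ll A(kr^2)^{1/3}$ for $k^{-1/2}\le r\le1$.
\end{thm}

The passage from mass to zeros goes back to \cite{NV,SZ1,Ru}. It was
observed in \cite{LMR} that one point per small disc at which $F$ is not
tiny is enough. That paper also suggests a sharpening based on ideas of
Borichev and Sodin, which would lead to the radius $k^{-1/4+\epsilon}$
appearing in (iii). We do not ask for such a point in every disc.
Instead we cut $\log F$ into pieces according to the size of the local
hole, in the manner of Calder\'on and Zygmund. Small scales are then
estimated in the Sobolev space $H^{1/2}$, and large ones by the $L^1$
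norm of the gradient. Using the gradient of the potential for transport
is an idea of \cite{ST,NSV}.

This is carried out in Sections~\ref{sec:potential} and~\ref{sec:zeros}.
We prove \eqref{eq:holes} on GRH in Section~\ref{sec:GRH}, and on average
in Section~\ref{sec:average}. In both cases we bound the variance of the
local mass as the center moves, a quantity studied for Laplace
eigenfunctions in \cite{GW,Hu}.

\section{Potential theory on the modular surface}\label{sec:potential}

\subsection{Preliminaries}
Functions and measures on $X$ are identified with $\Gamma$-invariant ones
on $\HH$. The gradient and the Laplacian
$\Delta=y^2(\partial_x^2+\partial_y^2)$ are hyperbolic, and $\|\cdot\|_p$
is the norm of $L^p(X,\mu)$. The potential $u=\log F$ satisfies
\begin{equation}\label{eq:PL}
\frac1{2\pi}\Delta u=Z_f-\frac k{4\pi}\mu=Z_f-\frac k{12}V
\end{equation}
as distributions \cite[Lemma 2.1]{Ru}.

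Let $\M_r$ be the operator of averaging over $B(z,r)$, where $0<r\le1$.
It acts on functions and on measures, and preserves integrals over $X$.
On the orthogonal complement of the constants, the spectrum of $-\Delta$
consists of numbers $\frac14+t^2$ with $t\ge0$. Integration over $B(z,r)$
acts there through the Selberg transform \cite[\S1.8]{Iw}
\[
h_r(t)=2\sqrt2\int_{-r}^r\sqrt{\cosh r-\cosh s}\,\cos(ts)\,ds.
\]
With $s=r\sigma$, the square root is $r\sqrt{1-\sigma^2}$ times a positive
function of $\sigma$ which is smooth uniformly in $r$. Hence
\begin{equation}\label{eq:selberg}
h_r(t)\ll r^2(1+rt)^{-3/2},\qquad h_r(t)\gg r^2\ \text{ for }t\le1/r.
\end{equation}
We write $\Sm_r$ for convolution with a smooth nonnegative radial kernel
of mass one supported in radius $r$, whose gradient and Laplacian have
$L^1$ norms $O(r^{-1})$ and $O(r^{-2})$. Its multiplier is
$O(\min(1,(rt)^{-2}))$.

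For an eigenform let $\lambda_f(n)$ be the normalized Hecke eigenvalues.
Then $|\lambda_f(n)|\le\tau(n)$ by Deligne, and
$L_f:=L(1,\sym f)\gg1/\log k$ by \cite{HL}. The Rankin--Selberg formula
for the Petersson norm gives
\begin{equation}\label{eq:fourier}
F^2=\frac{\zeta(2)}{L_f}\Big|\sum_{n\ge1}\lambda_f(n)
\sqrt{\frac{g(4\pi ny)}n}\,e(nx)\Big|^2,\qquad
g(\xi)=\frac{\xi^ke^{-\xi}}{\Gamma(k)}.
\end{equation}

\subsection{A local estimate}
For the rest of this section $f$ is any nonzero cusp form. The sets
$\Ho_r$ are open, decrease as $r$ grows, and have compact complement in
$X$. Moreover,
\begin{equation}\label{eq:nest}
z\in\Ho_r\ \Longrightarrow\ B(z,s)\subset\Ho_{r-s}\qquad(s<r).
\end{equation}
Put $\Lambda_r=kr^2+(\M_{40r}F^2)^{1/2}$.

\begin{lem}\label{lem:local}
If $k^{-1/2}\le r\le k^{-1/6}$ and $z\notin\Ho_{3r}$, then
\[
(\M_ru^2(z))^{1/2}+r\,\M_r|\nabla u|(z)+|\Delta u|(B(z,r))
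\ll\Lambda_r(z).
\]
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda_r(z)$. Replacing $f$ by a translate under
$SL_2(\mathbb R)$, we may take $z=i$. The function
$v=u-\frac k2(\log y-y+1)$ is subharmonic. The Euclidean disc of radius
$32r$ about $i$ lies in $B(i,40r)$, and on it $u-v$, its gradient and its
Laplacian are $O(kr^2)$, $O(kr)$ and $O(k)$. So it suffices to treat $v$.

Rescale this disc to the unit disc $U_1$, write $U_a$ for the concentric
disc of radius $a$, and use Euclidean notation. The image of $B(i,3r)$
lies in $U_{1/8}$, so $v(\zeta_0)\ge-O(kr^2)$ at some
$\zeta_0\in U_{1/8}$. Since $v^+\le F+O(kr^2)$, we have
$\int_{U_1}v^+\ll\Lambda$. The sub-mean inequality on the disc of radius
$3/4$ about $\zeta_0$ now gives $\int_{U_{1/2}}|v|\ll\Lambda$.

Fix $0\le\theta\in C_c^\infty(U_{1/2})$ with $\theta=1$ on $U_{1/4}$. The
positive measure $\theta\Delta v$ has mass
$\int v\Delta\theta\ll\Lambda$. Its potential
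$p=\frac1{2\pi}\log|\cdot|*(\theta\Delta v)$ therefore satisfies
$\|p\|_{L^2(U_1)}+\|\nabla p\|_{L^1(U_1)}\ll\Lambda$. Finally, $v-p$ is
harmonic on $U_{1/4}$ with $L^1$ norm $O(\Lambda)$. Hence it and its
gradient are $O(\Lambda)$ on $U_{1/8}$.
\end{proof}

\subsection{Cutting the potential into scales}
Let $r_i=2^ik^{-1/2}$ for $0\le i\le I$, where $I$ is the largest index
with $r_I\le k^{-1/6}$. Set
\[
a_i=1+kr_i^2\,V(\Ho_{r_i/8}),
\]
so that \eqref{eq:holes} implies $a_i\ll A$. Put
$\chi_i=\Sm_{r_i/4}\mathbf 1_{\Ho_{r_i}}$ and $\chi_{-1}=1$. By
\eqref{eq:nest}, for $i\ge0$ the function $\chi_i$ equals $1$ on
$\Ho_{2r_i}$ and is supported in $\Ho_{r_i/2}$. Also
$\nabla\chi_i\ll r_i^{-1}$ and $\Delta\chi_i\ll r_i^{-2}$. We decompose
\begin{equation}\label{eq:decomp}
u=\sum_{i=0}^Iv_i+v_*,\qquad v_i=(\chi_{i-1}-\chi_i)u,\qquad v_*=\chi_Iu.
\end{equation}
Each $v_i$ has compact support in $X$.

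For $v\in L^2(X)$ let $m_v$ be the spectral measure, in the variable $t$,
of the part of $v$ orthogonal to the constants. Write
$\|v\|_{H^{1/2}}^2=\int(1+t)\,dm_v(t)$.

\begin{lem}\label{lem:pieces}
For $0\le i\le I$ we have
\[
\|v_i\|_1\ll a_i,\quad\|\nabla v_i\|_1\ll\frac{a_i}{r_i},\quad
\|v_i\|_2^2\ll a_ikr_i^2,\quad\|v_i\|_{H^{1/2}}^2\ll a_ikr_i.
\]
The measure $\Delta v_*$ has total variation $O(a_Ik^{1/3})$ on $X$.
\end{lem}

\begin{proof}
Write $v=v_i$, $r=r_i$, $\rho=r/8$ and $b(z)=|\Delta v|(B(z,\rho))$. Let
$G=\Ho_\rho\setminus\Ho_{3r}$ if $i\ge1$, and $G=X\setminus\Ho_{3r}$ if
$i=0$. By \eqref{eq:nest}, the disc $B(z,\rho)$ can meet the support of
$v$ only when $z\in G$. Lemma~\ref{lem:local} and the product rule give
\begin{equation}\label{eq:pointwise}
(\M_\rho v^2)^{1/2}+r\,\M_\rho|\nabla v|+b\ll\Lambda_r\mathbf 1_G.
\end{equation}
Since $kr^2V(G)\le a_i$ and $\int\M_{40r}F^2dV=1$, we have
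\[
\int_G\Lambda_r\,d\mu\ll a_i,\qquad\int_G\Lambda_r^2\,d\mu\ll a_ikr^2.
\]
Integrating \eqref{eq:pointwise} and its square proves the first three
bounds.

For the fourth, let $w\le\rho/2$ and $q=\M_w|\Delta v|$. On $B(z,\rho/2)$
the function $q$ is $O(b(z)/w^2)$, and its mean is $O(b(z)/\rho^2)$. Thus
\[
\|\M_w\Delta v\|_2^2\le\int_X\M_{\rho/2}(q^2)\,d\mu
\ll\frac{\|b\|_2^2}{w^2\rho^2}\ll\frac{a_ik}{w^2}.
\]
By \eqref{eq:selberg}, the multiplier of $\M_w\Delta$ has modulus
$\gg w^{-2}$ for $1/(2w)<t\le1/w$. This range therefore contributes
$O(w^3\|\M_w\Delta v\|_2^2)=O(a_ikw)$ to $\|v\|_{H^{1/2}}^2$. Sum over
$w=\rho/2,\rho/4,\dots$. The remaining range $t\le1/\rho$ contributes
$O(\|v\|_2^2/\rho)$, and the fourth bound follows.

Lastly, $\Delta v_*=\chi_I\Delta u+R$ with
$R=2\nabla\chi_I\cdot\nabla u+u\Delta\chi_I$. The function $R$ is
supported in $\Ho_{r_I/2}\setminus\Ho_{2r_I}$, so the same argument gives
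$\|R\|_1\ll a_I/r_I^2$. As $\Delta u\ge-k/2$, the negative part of
$\Delta v_*$ has mass at most
\[
\frac k2\mu(\Ho_{r_I/2})+\|R\|_1\ll a_I/r_I^2\ll a_Ik^{1/3}.
\]
The positive part has no greater mass. Indeed $u-v_*$ has compact
support, so $\int_X\Delta v_*=\int_X\Delta u=2\pi(\nu(f)-k/12)\le0$.
\end{proof}

\section{Scarcity of holes implies small fluctuations}\label{sec:zeros}

\subsection{Proof of Theorem~\ref{thm:holes}}
For a function $v$ write $P_rv(z)=(\Delta v)(B(z,r))$. By \eqref{eq:PL},
$2\pi D_f(z,r)=P_ru(z)$. We estimate each piece of \eqref{eq:decomp} in
two ways.

By \eqref{eq:selberg}, the multiplier of $P_r$ is
$-(\frac14+t^2)h_r(t)\ll r^{1/2}(1+t)^{1/2}$. Therefore
\[
\|P_rv_i\|_1\ll\|P_rv_i\|_2\ll r^{1/2}\|v_i\|_{H^{1/2}}
\ll(a_i\,rkr_i)^{1/2}.
\]
On the other hand, for almost every $z$ the circle $\partial B(z,r)$
avoids the zeros of $f$. The divergence theorem then bounds $|P_rv_i(z)|$
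by the integral of $|\nabla v_i|$ over this circle. Integrating in $z$,
\[
\|P_rv_i\|_1\ll r\|\nabla v_i\|_1\ll a_i\,r/r_i.
\]
For the last piece, Lemma~\ref{lem:pieces} gives
$\|P_rv_*\|_1\ll r^2a_Ik^{1/3}\le a_I(kr^2)^{1/3}$.

The two bounds for $v_i$ balance at the scale $s=(r/k)^{1/3}$, where
$(rks)^{1/2}=r/s=(kr^2)^{1/3}$. Using the first for $r_i\le s$ and the
second for $r_i>s$, we get
\begin{equation}\label{eq:discs}
\int_X|D_f(z,r)|\,dV\ll(kr^2)^{1/3}
\Big(a_I+\sum_{i=0}^Ia_i\min\Big(\sqrt{\frac{r_i}s},\frac s{r_i}\Big)\Big).
\end{equation}
The coefficients of the $a_i$ have bounded sum, so
Theorem~\ref{thm:holes} follows.\qed

\subsection{Other test functions}
\begin{lem}\label{lem:test}
Let $f$ be an eigenform. Then
\begin{equation}\label{eq:W}
k^{-1/2}\ll W(f)\ll k^{-1/2}\Big(a_I+\sum_i2^{-i}a_i\Big).
\end{equation}
If $a_I\le k^{1/4}$ and $k\ge k_0(\Omega)$, then for smooth $\phi$
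supported in $\Omega$,
\begin{equation}\label{eq:smooth}
D_f(\phi)\ll\|\Delta\phi\|_\infty\sum_ia_i.
\end{equation}
If all the $a_i$ are $O(1)$, then the bound of
Theorem~\ref{thm:test}(iii) holds.
\end{lem}

\begin{proof}
There are at most $k/4$ distinct zeros in $X$. The distance to the
nearest one is a $1$-Lipschitz function. It exceeds $\frac12k^{-1/2}$ on a
set of $V$-measure at least $1/2$, which proves the lower bound in
\eqref{eq:W}.

For the upper bound let $\phi$ be $1$-Lipschitz, normalized to vanish at
the point $i\in\HH$. Then $\phi\ll\log(2+y)$ on the standard fundamental
domain, and $\int\phi\,dV\ll1$. So it is enough to bound $D_f(\phi)$.
Integration by parts gives
\[
\Big|\int\phi\,\Delta v_i\Big|\le\|\nabla v_i\|_1\ll2^{-i}a_i\sqrt k.
\]
For $y\ge k$ the first term of \eqref{eq:fourier} dominates, since
$\sum_{n\ge2}n^ke^{-2\pi(n-1)k}<1/2$. Hence $0<F<1/2$ there, and
$\Delta v_*=-\frac k2\mu$ for $y\ge2k$. This region contributes
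$O(\log k)$ to $\int\phi\,\Delta v_*$. By Lemma~\ref{lem:pieces} the rest
of $X$ contributes $O(a_Ik^{1/3}\log k)$. This proves \eqref{eq:W}.

Suppose that $\Ho_{r_I/2}$ has a point within distance $3$ of $\Omega$.
Then \eqref{eq:nest} gives $V(\Ho_{r_I/8})\gg_\Omega r_I^2$, and so
$a_I\gg_\Omega k^{1/3}$. Thus if $a_I\le k^{1/4}$, then $v_*$ vanishes
within distance $3$ of $\Omega$. Now \eqref{eq:smooth} follows from
$2\pi D_f(\phi)=\sum_i\int v_i\Delta\phi\,d\mu$.

For the last assertion put $w=(kr)^{-1/3}\le r$. Choose a smooth radial
majorant and minorant $\phi$ of $\mathbf 1_{B(z,r)}$ on $\HH$. They can be
taken to agree with it outside an annulus of area $O(rw)$, with
$\nabla\phi\ll w^{-1}$ and $\Delta\phi\ll w^{-2}$. This changes the
expected count by $O(krw)$. The annulus covers $X$ at most $O_\Omega(1)$
times, so
\[
\int_\HH v_i\Delta\phi\,d\mu\ll_\Omega
\min\big(w^{-2}(rw)^{1/2}\|v_i\|_2,\ w^{-1}\|\nabla v_i\|_1\big).
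\]
Use the first bound for $r_i\le w$ and the second for $r_i>w$. We obtain
\[
D_f(z,r)\ll_\Omega krw+w^{-1}(krw)^{1/2}+w^{-2}\ll(kr)^{2/3}.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:discs} and~\ref{thm:test}}
\label{sec:GRH}

By Section~\ref{sec:zeros}, and since $I\ll\log k$, it remains to prove
\eqref{eq:holes} with $A=O(1)$. Let $\varphi$ run over an orthonormal
basis of Hecke--Maass cusp forms, with spectral parameters $t_\varphi$.
We use GRH for $\zeta(s)$, for $L(s,\sym f)$, and for the entire functions
\[
L(s,f\times f\times\varphi)=L(s,\varphi)L(s,\sym f\times\varphi).
\]

\subsection{Reduction to a moment}
\begin{prop}\label{prop:moment}
Assume GRH. For an eigenform $f$ of weight $k$ and $T\ge k^{1/6}$,
\[
\sum_{t_\varphi\le T}
\frac{|L(\frac12,f\times f\times\varphi)|}{L(1,\sym\varphi)}\ll T^2L_f^2.
\]
\end{prop}

Grant this for the moment. On $\Ho_r$ we have $\Sm_rF^2\le1/4$, so
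\begin{align*}
V(\Ho_r)&\ll\|\Sm_rF^2-1\|_2^2\\
&\ll\sum_\varphi\frac{|\langle F^2,\varphi\rangle|^2}{(1+rt_\varphi)^4}
+\int_0^\infty\frac{|\langle F^2,E(\cdot,\frac12+it)\rangle|^2}{(1+rt)^4}\,dt.
\end{align*}
Odd forms $\varphi$ contribute nothing. For even ones, Watson's formula
\cite{Wa} reads
\[
|\langle F^2,\varphi\rangle|^2=c\,
\frac{|\Gamma(k-\frac12+it_\varphi)|^2}{\Gamma(k)^2}\cdot
\frac{L(\frac12,f\times f\times\varphi)}{L_f^2\,L(1,\sym\varphi)}
\]
with $c$ absolute. The ratio of gamma factors is $O(1/k)$. For
$r\le k^{-1/6}$, Proposition~\ref{prop:moment} with $T=1/r,2/r,4/r,\dots$
therefore bounds the sum over $\varphi$ by $O(1/(kr^2))$.

By unfolding and the Lindel\"of bound,
\[
\langle F^2,E(\cdot,\tfrac12+it)\rangle\ll
\frac{|\zeta(\frac12+it)L(\frac12+it,\sym f)|}{\sqrt k\,|\zeta(1+2it)|L_f}
\ll k^{-1/2+\epsilon}(1+t)^\epsilon.
\]
The integral is thus $O(k^{-1+2\epsilon}r^{-1-2\epsilon})$, which is
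$O(1/(kr^2))$ for $r\le k^{-1/6}$. This proves \eqref{eq:holes}.

\subsection{Proof of Proposition~\ref{prop:moment}}
We use Harper's refinement \cite{Ha} of Soundararajan's method \cite{So},
with truncated exponentials as in \cite{RS}. Closely related moments,
in which $L_f$ must also be tracked, are treated in \cite{LR,Ze}. Below,
$C$ denotes absolute constants.

\smallskip\noindent\emph{A random model.}
The spectral large sieve \cite[\S7.7]{IK} gives
\[
\sum_{t_\varphi\le T}\frac1{L(1,\sym\varphi)}
\Big|\sum_{n\le T^{1/10}}\alpha_n\lambda_\varphi(n)\Big|^2
\ll T^2\sum_n|\alpha_n|^2.
\]
Let $\lambda(p)$ be independent random variables with the Sato--Tate law,
and define $\lambda(n)$ by the Hecke relations. The $\lambda(n)$ are
orthonormal. Say that $Q=\sum_{n\le N}\alpha_n\lambda(n)$ has length at
most $N$; length is submultiplicative. Writing $Q(\varphi)$ for the value
at $\lambda=\lambda_\varphi$, we have for $Q$ of length at most $T^{1/10}$
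\begin{equation}\label{eq:transfer}
\sum_{t_\varphi\le T}\frac{|Q(\varphi)|^2}{L(1,\sym\varphi)}
\ll T^2\,\E|Q|^2.
\end{equation}

\smallskip\noindent\emph{The central value.}
Let $\alpha_p^{\pm1}$ and $\beta_p^{\pm1}$ be the Satake parameters of $f$
and $\varphi$. Put $w_x(n)=n^{-1/\log x}\log^+(x/n)/\log x$. For
$t_\varphi\le T$ the analytic conductor is $T^{O(1)}$. So Chandee's
inequality \cite[Theorem 2.1]{Ch} gives, on GRH and for $e^2\le x\le T$,
\[
\log|L(\tfrac12,f\times f\times\varphi)|\le\sum_{p^n\le x}
\frac{(\alpha_p^n+\alpha_p^{-n})^2(\beta_p^n+\beta_p^{-n})}{np^{n/2}}
w_x(p^n)+C\frac{\log T}{\log x}.
\]
The terms with $n\ge3$ total $O(1)$, since $|\beta_p^{\pm1}|\le p^{7/64}$
\cite{KS}. Set $b_p=(\lambda_f(p)^2-2)^2$ and
\[
\xi_p(x)=\frac{\lambda_f(p)^2\lambda(p)}{\sqrt p}w_x(p)
+\frac{b_p\lambda(p^2)}{2p}w_x(p^2).
\]
We have $\beta_p^2+\beta_p^{-2}=\lambda_\varphi(p^2)-1$ and
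$1-w_x(p^2)\ll\log p/\log x$. Hence, with $\xi_p(x)$ evaluated at
$\varphi$,
\begin{equation}\label{eq:chandee}
L(\tfrac12,f\times f\times\varphi)\ll\exp\Big(\sum_{p\le x}\xi_p(x)
-\sum_{p\le x}\frac{b_p}{2p}+C\frac{\log T}{\log x}\Big).
\end{equation}

\smallskip\noindent\emph{Blocks of primes.}
Let $x_0=1$, and for $j\ge1$ let $x_j=\exp(e^j)$ and $M_j=e^{-j}\log T$.
Let $J$ be the largest index with $M_J\ge M_*$, where $M_*$ is a large
absolute constant. For $1\le i\le j\le J$ put
\[
Y_{i,j}=\sum_{x_{i-1}<p\le x_i}\xi_p(x_j),\qquad
\ell_i=\lceil10M_i^{3/4}\rceil.
\]
In the random model the $\xi_p$ are independent, of mean zero and size
$O(p^{-1/2})$, and $\sum1/p\ll1$ in each block. So
$\E e^{sY_{i,j}}\le e^{Cs^2}$ for real $s$, and
$\E Y_{i,j}^{2q}\le(Cq)^q$. Also
\[
1\le\E e^{\xi_p}\le\exp\big(\lambda_f(p)^4/(2p)+O(p^{-3/2})\big).
\]

The Taylor polynomial $E_\ell(t)=\sum_{n\le\ell}t^n/n!$ satisfies
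$|E_\ell(t)-e^t|\le2^{-\ell}e^{3|t|}$. With $Y=Y_{i,j}$ and $\ell=\ell_i$
this gives
\begin{align}
e^Y&\le(1+O(e^{-\ell/3}))E_\ell(Y/2)^2\quad\text{if }|Y|\le M_i^{3/4},
\label{eq:trunc1}\\
\E E_\ell(Y/2)^2&\le(1+O(2^{-\ell}))\E e^Y.\label{eq:trunc2}
\end{align}
The $\ell_i$ grow geometrically as $i$ decreases, so the products over
$i$ of these error factors are bounded.

Put $Q_j=\prod_{i\le j}E_{\ell_i}(Y_{i,j}/2)$. By independence,
\eqref{eq:trunc2}, and the identity $\lambda_f(p)^4-b_p=4\lambda_f(p^2)$,
\begin{equation}\label{eq:mean}
\exp\Big(-\sum_{p\le x_j}\frac{b_p}{2p}\Big)\E Q_j^2
\ll\exp\Big(2\sum_{p\le x_j}\frac{\lambda_f(p^2)}p\Big)\ll M_j^2L_f^2.
\end{equation}
The last step uses $\lambda_f(p^2)\ge-1$ and the standard consequence of
GRH that $\log L_f=\sum_{p\le T}\lambda_f(p^2)/p+O(1)$ for $T\ge k^{1/6}$.

\smallskip\noindent\emph{Conclusion.}
Call $\varphi$ \emph{regular at $i$} if $|Y_{i,j}(\varphi)|\le M_i^{3/4}$
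for all $i\le j\le J$. As $T$ is large, every $\varphi$ is regular at $1$.
The \emph{class} of $\varphi$ is the largest $j\le J$ such that $\varphi$
is regular at $1,\dots,j$. For $\varphi$ of class $j$, \eqref{eq:chandee}
with $x=x_j$ and \eqref{eq:trunc1} give
\begin{equation}\label{eq:class}
L(\tfrac12,f\times f\times\varphi)\ll
\exp\Big(CM_j-\sum_{p\le x_j}\frac{b_p}{2p}\Big)Q_j(\varphi)^2.
\end{equation}
If $M_*$ is large enough, the length of $Q_j$ is at most
\[
\prod_{i\le j}x_i^{2\ell_i}\le T^{22\sum_iM_i^{-1/4}}\le T^{1/20}.
\]
Since $M_J\ll1$, \eqref{eq:transfer} and \eqref{eq:mean} show that class
$J$ contributes $O(T^2L_f^2)$.

For class $j<J$ let $q_j=\lfloor M_{j+1}/100\rfloor$. Regularity fails at
$j+1$, so
\[
\sum_{j<j'\le J}\big(M_{j+1}^{-3/4}Y_{j+1,j'}(\varphi)\big)^{2q_j}\ge1.
\]
Multiply the right side of \eqref{eq:class} by this sum. The polynomial
$Q_jY_{j+1,j'}^{q_j}$ has length at most $T^{1/20+1/50}$, and its two
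factors are independent in the model. By \eqref{eq:transfer},
\eqref{eq:mean} and $J-j\le M_j$, class $j$ contributes
\[
\ll T^2L_f^2\,M_j^3e^{CM_j}\big(CM_j^{-1/2}\big)^{q_j}
\ll T^2L_f^2e^{-M_j}.
\]
Summing over $j$ completes the proof.\qed

\section{Proof of Theorem~\ref{thm:average}}\label{sec:average}

\subsection{}
Let $\mathcal B$ be the set of eigenforms of weight $K/2<k\le K$ with
first Fourier coefficient $1$, so that $\#\mathcal B\asymp K^2$. In the
appendix we prove
\begin{equation}\label{eq:LS}
\sum_{f\in\mathcal B}\frac1{L_f}
\Big|\sum_{n\le K^2}\alpha_n\lambda_f(n)\Big|^2\ll K^2\sum_n|\alpha_n|^2.
\end{equation}
From it we deduce the following average form of \eqref{eq:holes}. For
fixed test functions, the variance of mass over this family was bounded
by Luo and Sarnak \cite{LS}.

\begin{prop}\label{prop:average}
For $K^{-1/2}\le r\le K^{-1/6}$ we have
$\sum_{f\in\mathcal B}L_fV(\Ho_r)\ll K/r^2$.
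\end{prop}

We first deduce the theorem. For $i\ge3$ apply the proposition with the
radius $2^{i-3}K^{-1/2}\le r_i/8$; for $i<3$ use $a_i\ll1$. This gives
\[
\sum_{f\in\mathcal B}\min(1,L_f)\,a_i(f)\ll K^2
\]
uniformly in $i$, where $a_i(f)=0$ if $i>I$. On $\mathcal B$ the index $I$
takes at most two values, and the weights in \eqref{eq:discs} vary only
by bounded factors. So the quantity
\[
A(f)=a_I+\sum_i\Big(\min\Big(\sqrt{\frac{r_i}s},\frac s{r_i}\Big)
+2^{-i}+\frac1{\log K}\Big)a_i
\]
also satisfies $\sum_f\min(1,L_f)A(f)\ll K^2$.

By \eqref{eq:LS}, $\sum_f1/L_f\ll K^2$. Hence only $O(K^2A^{-1/2})$ forms
have $L_f<A^{-1/2}$. Among the others, only $O(K^2A^{-1/2})$ have
$A(f)>A$. For the remaining forms $a_I\le A\le k^{1/4}$, and
\eqref{eq:discs}, \eqref{eq:W} and \eqref{eq:smooth} give
Theorem~\ref{thm:average}.

\subsection{Proof of Proposition~\ref{prop:average}}
Fix an even smooth $\kappa\ge0$ of integral $1$, supported in
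$[-\frac14,\frac14]$. Put $\kappa_r(t)=\kappa(t/r)/r$ and
\[
\psi(x+iy)=\iint F(x+sy+iye^t)^2\kappa_r(s)\kappa_r(t)\,ds\,dt.
\]
Then $\psi\le1/4$ on $\Ho_r$. The strip
$\mathfrak S=\{|x|\le\frac12,\ y\ge\frac12\}$ has area $2$ and contains
the standard fundamental domain. A change of variables gives
\[
\int_{\mathfrak S}\psi\,d\mu\ge\int\kappa_r(t)e^t\,dt\int_XF^2d\mu
\ge\frac\pi3.
\]
So the mean of $\psi$ on $\mathfrak S$ exceeds $1/2$. The mean minimizes
the quadratic deviation, and hence for every constant $c$,
\begin{equation}\label{eq:cheb}
V(\Ho_r)\ll\int_{\mathfrak S}|\psi-c|^2d\mu.
\end{equation}
We take $c=\zeta(2)m_f/L_f$, where $m_f=\sum_{d\le K}\lambda_f(d^2)/d$.

For $h\ge0$ write $m=n+h/2$ and $\theta=\sqrt{n(n+h)}/m\le1$, and set
\[
\Sigma_h(N,k)=\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)\,\theta^{k-1}\,
\frac{\kappa_r(\log(N/m))}m.
\]
Opening the square in \eqref{eq:fourier} gives
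\[
\psi(x+iy)=\frac{\zeta(2)}{L_f}\int_0^\infty\sum_{h\in\Z}
\hat\kappa(hry)\,e(hx)\,\Sigma_{|h|}\Big(\frac\xi{4\pi y},k\Big)
\,g(\xi)\frac{d\xi}\xi.
\]
Here $g(\xi)d\xi/\xi$ is a probability measure. On $\mathfrak S$ the sum
over $h$ is trivially $O(r^{-1}(1+\xi)^4)$, and $m_f\ll K$. So the range
$\xi\notin[k/2,2k]$ contributes $O(K^{-10}/L_f)$ to $\psi-c$.

In the remaining range apply Cauchy's inequality in $\xi$ and Parseval's
identity in $x$. Then substitute $N=\xi/(4\pi y)\le K/3$, so that
$dy/y^2\asymp dN/K$ and $y\asymp K/N$. From \eqref{eq:cheb} we get
\begin{equation}\label{eq:parseval}
L_f^2V(\Ho_r)\ll K^{-20}+\frac1K\int_0^{K/3}\Big(|\Sigma_0-m_f|^2
+\sum_{h\ge1}\frac{|\Sigma_h|^2}{(1+hrK/N)^4}\Big)dN.
\end{equation}
We divide by $L_f$ and sum over $f\in\mathcal B$.

\smallskip\noindent\emph{The terms $h\ge1$.}
These vanish for $N<1$. To remove the dependence of the coefficients on
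$k$, replace it in $\theta^{k-1}$ by a real variable $l$ and use
\[
|\Sigma_h(N,k)|^2\le2|\Sigma_h(N,K)|^2
+K\int_{K/2}^K|\partial_l\Sigma_h(N,l)|^2dl,\qquad
\partial_l\theta^{l-1}\ll\frac1K.
\]
By the Hecke relations,
\[
\lambda_f(n)\lambda_f(n+h)=\sum_{d\mid(n,h)}\lambda_f(n(n+h)/d^2).
\]
For fixed $d\mid h$ there are $O(1+Nr/d)$ terms. Their arguments are
distinct and at most $K^2$, and their coefficients are $O(1/(Nr))$. By
\eqref{eq:LS} and Minkowski's inequality,
\[
\sum_{f\in\mathcal B}\frac{|\Sigma_h(N,k)|^2}{L_f}
\ll K^2\Big(\frac{\tau(h)^2}{N^2r^2}+\frac{\sigma(h)^2}{Nr}\Big),\qquad
\sigma(h)=\sum_{d\mid h}d^{-1/2}.
\]
Now $\sum_{h\le H}\sigma(h)^2\ll H$ and
$\sum_{h\le H}\tau(h)^2\ll H\log^3(2+H)$. So these terms contribute
\[
\ll K\int_1^K\frac N{rK}\Big(\frac{\log^3K}{N^2r^2}+\frac1{Nr}\Big)dN
\ll\frac{\log^4K}{r^3}+\frac K{r^2}\ll\frac K{r^2}.
\]

\smallskip\noindent\emph{The term $h=0$.}
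Since $\lambda_f(n)^2=\sum_{d\mid n}\lambda_f(d^2)$, we have
\[
\Sigma_0-m_f=\sum_{d\le K}\frac{\lambda_f(d^2)}d\,\Theta(N/d),\qquad
\Theta(x)=\sum_{n\ge1}\frac{\kappa_r(\log(x/n))}n-1.
\]
For $x\ge1/r$, comparison with the integral gives $\Theta(x)\ll1/(xr)$.
For $x\le1/r$ the sum has $O(1)$ nonzero terms. Hence
\[
\int_0^\infty\Theta(x)^2dx\ll\frac1r+\sum_{n\le2/r}\frac1{nr}
\ll\frac{\log K}r.
\]
By \eqref{eq:LS}, the term $h=0$ contributes
\[
\ll K\sum_{d\le K}\frac1d\int_0^\infty\Theta(x)^2dx
\ll\frac{K\log^2K}r\ll\frac K{r^2}.
\]
This proves the proposition.\qed

\appendix
\section{A large sieve inequality for varying weight}

With an extra factor $K^\epsilon$, the inequality \eqref{eq:LS} is due to
Deshouillers and Iwaniec \cite{DI}. We cannot afford that factor at the
Planck scale, so we give a proof.

\subsection{A sum of Bessel functions}
Let
\[
H(l)=\frac{l^2(l^2-1)}{K^4}\Big(\frac{\sin(l/K)}{l/K}\Big)^8.
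\]
On the integers $H\ge0$ and $\sum H(l)\ll K$, and $H(l)\gg1$ for
$K/3\le l\le K$. By the Paley--Wiener theorem,
$H(l)=\int\omega(t)\cos(lt)\,dt$, where $\omega$ is real, supported in
$|t|\le8/K$, and $\int|\omega|\ll1$. The numbers
$\gamma_j=\int\omega(t)(1-\cos t)^jdt$ are therefore $O((32/K^2)^j)$.
Moreover $\gamma_0=\gamma_1=0$, because $H(0)=H(1)=0$. The Jacobi--Anger
expansion gives
\begin{align}
\sum_{k\ge2\text{ even}}i^{-k}H(k-1)J_{k-1}(x)
&=-\frac12\int\omega(t)\sin(x\cos t)\,dt\notag\\
&=-\frac12\operatorname{Im}
\Big(e^{ix}\sum_{j\ge2}\gamma_j\frac{(-ix)^j}{j!}\Big).\label{eq:bessel}
\end{align}

\subsection{Proof of \eqref{eq:LS}}
For even $k\ge4$, Petersson's formula states that
\[
\frac{2\pi^2}{k-1}\sum_f\frac{\lambda_f(m)\lambda_f(n)}{L_f}
=\delta_{mn}+2\pi i^{-k}\sum_{c\ge1}\frac{S(m,n;c)}c
J_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big),
\]
the sum being over the eigenforms of weight $k$. Multiply by
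$H(k-1)\alpha_m\overline{\alpha_n}$ and sum over $k,m,n$. By positivity,
it suffices to show that the right side becomes $O(K\|\alpha\|^2)$. This
is clear for the diagonal.

For the rest, insert \eqref{eq:bessel} and open the Kloosterman sums. The
result is
\begin{equation}\label{eq:offdiag}
\ll\sum_{j\ge2}\frac{(128\pi)^j}{j!}\sum_{c\ge1}\frac{B_c}{c^j},\qquad
B_c=\sup\Big|\sum_{m,n\le K^2}b_mb'_n\,e\Big(\frac{2\sqrt{mn}}c\Big)\Big|,
\end{equation}
where the supremum is over $|b_n|,|b'_n|\le|\alpha_n|$.

The double large sieve \cite[Lemma 2.4]{BI} states that for real
$|x_m|\le U$ and $|y_n|\le U'$,
\[
\Big|\sum_{m,n}b_mb'_ne(x_my_n)\Big|^2\ll(1+UU')
\sum_{|x_m-x_{m'}|\le1/U'}|b_mb_{m'}|
\sum_{|y_n-y_{n'}|\le1/U}|b'_nb'_{n'}|.
\]
Take $x_m=2\sqrt m/c$, $y_n=\sqrt n$, $U=2K/c$ and $U'=K$. The spacing
conditions force $|m-m'|\le c$ and $|n-n'|\le c$. Hence
$B_c\ll K\sqrt c\,\|\alpha\|^2$ for $c\le K^2$. For larger $c$ the same
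bound follows from Cauchy's inequality. Since $j\ge2$, the sum
\eqref{eq:offdiag} converges and is $O(K\|\alpha\|^2)$.\qed

\end{document}
```

Correction to the source above: in the display labelled `eq:chandee`, `\varphi` should read `\varphi`.
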